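\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hamiltonian strongly regular graphs]{Connected strongly regular
  graphs on more than $10^{30}$ vertices are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Pyber's theorem that large
  connected strongly regular graphs are Hamiltonian, with an explicit
  threshold. The proof adds two rotations to the argument of
  Chv\'atal and Erd\H{o}s. It uses no hamiltonicity theorem for
  pseudo-random graphs and no classification of strongly regular
  graphs.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

Let $G$ be a $k$-regular graph on $v$ vertices, neither complete nor
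empty. It is called \textit{strongly regular} with parameters
$(v,k,\lambda,\mu)$ if the number of common neighbours of two distinct
vertices is
\begin{enumerate}
\item[(i)] $\lambda$ when they are adjacent,
\item[(ii)] $\mu$ when they are not.
\end{enumerate}

The Petersen graph is a connected strongly regular graph without a
Hamiltonian cycle, and Brouwer and Haemers~\cite{BH2} conjectured that
there is no other. Pyber~\cite{Py} proved that there are only finitely
many. We give an elementary proof of his theorem in the following
explicit form.

\begin{thmm}\label{th:main}
  Every connected strongly regular graph on more than $10^{30}$
  vertices is Hamiltonian.
\end{thmm}

Write $\Lambda$ for the largest absolute value of an eigenvalue of $G$
other than $k$. Using Seidel's absolute bound and a theorem of
Neumaier~\cite{Ne}, Pyber shows that $k/\Lambda>v^{1/10}/2$ outside
three families of graphs. He then applies the theorem of Krivelevich
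and Sudakov~\cite{KS} on Hamiltonian cycles in pseudo-random graphs.
The three families need separate arguments.

Stronger spectral criteria have since been proved by Dragani\'c,
Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}, by
Brada\v{c} and Janzer~\cite{BJ}, and by M\"uyesser~\cite{Mu}. The last
two require only $\Lambda\leq(1-\delta)k$ for a fixed $\delta>0$ and at
least polylogarithmic degree, so Pyber's theorem follows quickly from
either. The work then lies in the criterion: the shorter proof, that
of~\cite{Mu}, combines matrix concentration, Haxell's hypergraph
matching theorem and the construction of Hamilton routers.

We replace all of these tools, and Pyber's estimate for $k/\Lambda$, by
a criterion which takes about a page to prove. Let $\kappa$ be the
vertex connectivity of a graph and $\alpha$ its independence number.
Let $\beta$ be the largest $q$ for which there are two $q$-element sets
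of vertices, not necessarily disjoint, such that no vertex of the first
is adjacent to a vertex of the second. Thus $\alpha\leq\beta$. The set
of vertices with a neighbour in $S$ is denoted by $N(S)$.

\begin{thmm}\label{th:crit}
  Let $G$ be a connected graph of maximum degree $k$ which contains a
  cycle but is not Hamiltonian. Then $G$ has an independent set $S$
  with
  \[
    \kappa\leq|S|<\alpha
    \qquad\text{and}\qquad
    |N(S)|\leq 49\beta+3k .
  \]
\end{thmm}

In a strongly regular graph the inequality $\kappa<\alpha$, together
with the integrality of an eigenvalue multiplicity, forces $k/\Lambda$
to grow with $v$. Then $\beta$ and $k$ are small compared with $v$. But
any two vertices of $S$ have exactly $\mu$ common neighbours, and this
makes $N(S)$ cover a constant proportion of the graph. So $v$ is
bounded.

Several ingredients are classical. The set $S$ and the inequalities
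$\kappa\leq|S|<\alpha$ are due to Chv\'atal and Erd\H{o}s~\cite{CE},
and Brouwer and Haemers~\cite{BH2} already combined that theorem with
Hoffman's bound on $\alpha$. Rotations of paths go back to
P\'osa~\cite{Po}. Closing a cycle by an edge between two large sets of
endpoints is also the plan of~\cite{KS} and~\cite{HKS}. The point here
is that if we start from all the paths joining two vertices of $S$,
then one rotation at each end is enough. For related criteria in terms
of neighbourhoods of independent sets, or of pairs of sets with no edge
between them, see Fraisse~\cite{Fr} and McDiarmid and Yolov~\cite{MY}.

\section{Eigenvalue bounds}\label{sec:eig}

Throughout this section $G$ is a connected strongly regular graph with
adjacency matrix $A$. It has diameter two, so $\mu\geq1$ and
$v\leq k^2+1$. On the orthogonal complement of the all-one vector
$\one$ the matrix $A$ has two eigenvalues $r$ and $-m$, where
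$0\leq r<k$ and $0<m\leq k$. Thus $\Lambda=\max\{r,m\}$, and we put
$t=\min\{r,m\}$.

The first two propositions are textbook material (see~\cite{BH1}). We
include their proofs for completeness.

\begin{prop}\label{pr:par}
  The parameters of $G$ satisfy
  \begin{itemize}
  \item[(i)] $r-m=\lambda-\mu$ and $k=rm+\mu$,
  \item[(ii)] $\mu v=(k-r)(k+m)$,
  \item[(iii)] $r$ and $m$ are integers, or $m=r+1$.
  \end{itemize}
\end{prop}

\begin{proof}
  By definition $A^2-(\lambda-\mu)A-(k-\mu)I=\mu J$, where $J$ is the
  all-one matrix. So $r$ and $-m$ are the roots of
  $x^2-(\lambda-\mu)x-(k-\mu)$, which is (i). Applying the matrix
  identity to $\one$ gives (ii). If the roots are not integers, they
  are conjugate irrationals and both have multiplicity $(v-1)/2$. As
  $A$ has trace zero, the integer $m-r$ then equals $2k/(v-1)$, which
  lies strictly between $0$ and $2$.
\end{proof}

Next come Fiedler's bound~\cite{Fi}, Hoffman's bound and a case of the
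expander mixing lemma.

\begin{prop}\label{pr:spec}
  The graph $G$ satisfies
  \begin{itemize}
  \item[(i)] $\kappa\geq k-r$,
  \item[(ii)] $\alpha\leq mv/(k+m)=m(k-r)/\mu$,
  \item[(iii)] $\beta\leq\Lambda v/k\leq 2\Lambda k/\mu$.
  \end{itemize}
\end{prop}

\begin{proof}
  Suppose that the vertices outside a set $X$ split into non-empty sets
  $Y$ and $Z$ with no edge between them. The vector
  $z=\one_Y/|Y|-\one_Z/|Z|$ is orthogonal to $\one$, so (i) follows
  from
  \[
    (k-r)\|z\|^2\leq z^{T}(kI-A)z=\sum_{ij\in E(G)}(z_i-z_j)^2
    \leq \frac{|X|}{|Y|}+\frac{|X|}{|Z|}=|X|\,\|z\|^2 .
  \]

  Now let $U$ and $W$ be $q$-element sets with no edge between them.
  The vectors $x=\one_U-(q/v)\one$ and $y=\one_W-(q/v)\one$ are
  orthogonal to $\one$ and have squared length $q(1-q/v)$. From
  $\one_U^{T}A\one_W=0$ we get $kq^2/v=-x^{T}Ay\leq\Lambda q$, that is,
  $q\leq\Lambda v/k$. If $U=W$ we get $kq^2/v\leq mq(1-q/v)$, that is,
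  $q\leq mv/(k+m)$. Finally $\mu v=(k-r)(k+m)\leq2k^2$ gives the
  remaining parts of (ii) and (iii).
\end{proof}

The following lemma takes the place of the theorems of Seidel and
Neumaier. Its proof is a divisibility argument of the kind used by
Hoffman and Singleton~\cite{HS} for Moore graphs.

\begin{lem}\label{lem:div}
  If $\mu<m$, then $v\leq(t+2)^{12}$.
\end{lem}

\begin{proof}
  Put $n=r+m$ and $d=m-\mu=r-\lambda$. Then $0<d\leq t$ and
  $k=(r+1)m-d$. It is enough to prove that $n\leq(t+2)^5$. Indeed,
  $k<(r+1)m\leq(t+1)n$ then gives $k+1\leq(t+2)^6$, and
  $v\leq k^2+1$.

  If $m=r+1$, then $n=2t+1$ and we are done. So let $r$ and $m$ be
  integers; note that $r\geq d\geq1$ and $m\geq\mu+1\geq2$. Let $f$ be
  the multiplicity of $r$. The trace of $A$ is $k+fr-(v-1-f)m=0$, so
  $fn=mv-(k+m)$. By Proposition~\ref{pr:par},
  \[
    \mu fn=(k+m)\bigl(m(k-r)-\mu\bigr)=(m-1)\,k\,(k+m).
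  \]
  Choose $\theta\in\{r,-m\}$ with $|\theta|=t$. Modulo $n$ we have
  $r\equiv\theta$ and $m\equiv-\theta$, hence
  $k\equiv-\theta(\theta+1)-d$. Therefore $n$ divides
  \[
    (\theta+1)\,\bigl(\theta(\theta+1)+d\bigr)\,
    \bigl(\theta(\theta+2)+d\bigr).
  \]
  Since $\theta\geq1$ or $\theta\leq-2$, the first factor is non-zero
  and the other two are positive. Hence
  $n\leq(t+1)(t^2+2t)(t^2+3t)\leq(t+2)^5$.
\end{proof}

\section{Longest cycles}\label{sec:cyc}

Let $G$ be any graph as in Theorem~\ref{th:crit}. Fix a longest cycle
$C$ and orient it. The successor and the predecessor of a vertex $u$ on
$C$ are denoted by $u^+$ and $u^-$, and we use the same notation for
sets of vertices. Let $H$ be a component of $G-V(C)$, let $X$ be the
non-empty set of vertices of $C$ with a neighbour in $H$, and put
$S=X^+$.

Call a path \textit{long} if it has more vertices than $C$. By the
choice of $C$, the ends of a long path are never adjacent.

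\begin{lem}[Chv\'atal, Erd\H{o}s]\label{lem:ce}
  The set $S$ is independent, it has no neighbour in $H$, and
  $\kappa\leq|S|<\alpha$.
\end{lem}

\begin{proof}
  If $a\in S$ had a neighbour in $H$, we could lengthen $C$ by
  replacing the edge $a^-a$ with a detour through $H$. So $S$ is
  disjoint from $X$. Hence $X$ separates $H$ from $S$, and
  $|S|=|X|\geq\kappa$.

  For distinct $a,b\in S$ let $P(a,b)$ be a path which runs forwards
  along $C$ from $a$ to $b^-$, then through $H$ to $a^-$, and then
  backwards along $C$ to $b$. It contains all vertices of $C$ and at
  least one of $H$, so it is long. Thus $S$ is independent. It remains
  so when a vertex of $H$ is added, whence $|S|<\alpha$.
\end{proof}

Put $T=N(S)\setminus X$. This set is disjoint from $S$, $X$ and $H$.
For each $u\in T$ fix a neighbour $\sigma(u)\in S$. We now rotate once
at each end of $P(a,b)$.

\begin{lem}\label{lem:rot}
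  Let $u,w\in T$ be such that $a=\sigma(u)$ and $b=\sigma(w)$ are
  distinct.
  \begin{itemize}
  \item[(i)] If neither $u$ nor $w$ lies on $C$, then they are not
    adjacent.
  \item[(ii)] If both lie on $C$, then $u^{\varepsilon}$ and $w^{\eta}$
    are not adjacent, for signs $\varepsilon,\eta\in\{+,-\}$ which
    depend only on the cyclic order of $a,b,u,w$ on $C$.
  \end{itemize}
\end{lem}

\begin{proof}
  The four vertices are distinct. Let $P=P(a,b)$, directed from $a$ to
  $b$. In case (i) the vertices $u$ and $w$ are not on $P$, and adding
  the edges $ua$ and $bw$ gives a long path from $u$ to $w$.

  In case (ii) write $[x,y]$ for the segment of $P$ between $x$ and
  $y$, traversed from $x$ to $y$. Let $u'$ be the vertex just before
  $u$ on $P$. If $u$ comes before $w$ on $P$, let $w'$ be the vertex
  just after $w$ and form the path
  \[
    [u',a]\;[u,w]\;[b,w'].
  \]
  If $w$ comes before $u$, let $w'$ be the vertex just before $w$ and
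  form the path
  \[
    [u',w]\;[b,u]\;[a,w'].
  \]
  In both cases the three segments partition the vertices of $P$ and
  are joined by the edges $au$ and $bw$. The new path is long, so $u'$
  and $w'$ are not adjacent.

  Since $u,w\notin\{a,b,a^-,b^-\}$, each of $u$ and $w$ has the same
  two neighbours on $P$ as on $C$. So $u'=u^{\varepsilon}$ and
  $w'=w^{\eta}$ for some signs $\varepsilon,\eta$. These signs are
  determined by which of $u,w$ comes first on $P$, and by whether each
  of them lies in the forward or the backward part of $P$. The cyclic
  order of $a,b,u,w$ determines all of this.
\end{proof}

To make the cyclic order the same for many pairs $u,w$ we split at
medians. This is the one-dimensional form of the same-type lemma of
B\'ar\'any and Valtr~\cite{BV}.

\begin{lem}\label{lem:med}
  Let $\varphi$ and $\psi$ be real functions on non-empty finite sets
  $U$ and $W$ respectively, with no value in common. After deleting at
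  most half of $U$ and at most half of $W$, the sign of
  $\varphi(u)-\psi(w)$ is the same for all remaining $u$ and $w$.
\end{lem}

\begin{proof}
  Choose medians $p\in\varphi(U)$ of $\varphi$ and $q\in\psi(W)$ of
  $\psi$. They differ, and by symmetry we may assume that $p<q$. Keep
  the $u$ with $\varphi(u)\leq p$ and the $w$ with $\psi(w)\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
  By Lemma~\ref{lem:ce} it remains to bound $|N(S)|$. Identify the
  vertices of $G$ with $1,2,\dots,v$ in such a way that $C$ visits
  $1,2,\dots,c$ in this order. Every $u\in T$ satisfies exactly one of
  \[
    u<\sigma(u),\qquad \sigma(u)<u\leq c,\qquad c<u .
  \]
  Let $T_0$ be the largest of the three resulting classes. We claim
  that $|T_0|\leq16\beta+k$. This suffices, because then
  \[
    |N(S)|\leq|X|+3|T_0|\leq\alpha+48\beta+3k\leq49\beta+3k .
  \]

  We may assume that $|T_0|>k$. The function $\sigma$ takes each value
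  at most $k$ times. Cutting at a suitable value of $\sigma$, we can
  therefore partition $T_0$ into sets $U$ and $W$, each of size at
  least $(|T_0|-k)/2$, such that $\sigma(u)<\sigma(w)$ for all $u\in U$
  and $w\in W$. As $U$, $W$ and $S$ are pairwise disjoint, the
  differences
  \[
    u-w,\qquad u-\sigma(w),\qquad \sigma(u)-w
  \]
  never vanish. Apply Lemma~\ref{lem:med} to each of them in turn. We
  are left with sets $U_1\subseteq U$ and $W_1\subseteq W$, each of
  size at least $(|T_0|-k)/16$, such that the relative order of the
  four numbers $\sigma(u),\sigma(w),u,w$ is the same for all $u\in U_1$
  and $w\in W_1$.

  If $T_0$ is the third class, then by Lemma~\ref{lem:rot}~(i) there is
  no edge between $U_1$ and $W_1$. Otherwise, by
  Lemma~\ref{lem:rot}~(ii), there are signs $\varepsilon,\eta$ with no
  edge between $U_1^{\varepsilon}$ and $W_1^{\eta}$. Shifting along $C$
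  preserves sizes, so in either case $(|T_0|-k)/16\leq\beta$, as
  claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Suppose that $G$ is a connected non-Hamiltonian strongly regular
  graph with $v>10^{30}$. It contains a cycle since $k\geq2$, so we may
  take $S$ as in Theorem~\ref{th:crit}. By Proposition~\ref{pr:spec},
  \[
    k-r\leq|S|<m(k-r)/\mu ,
  \]
  and therefore $\mu<m$. Lemma~\ref{lem:div} now gives
  $t>10^{5/2}-2>314$, so
  \begin{equation}\label{eq:gap}
    k>rm=t\Lambda>314\Lambda .
  \end{equation}
  In particular $|S|\geq k-r\geq k/2$.

  Let $d_u$ be the number of neighbours in $S$ of a vertex $u$. Then
  $\sum_u d_u=k|S|$ and, because $S$ is independent,
  \[
    \sum_u d_u^2=k|S|+\mu|S|(|S|-1)\leq3\mu|S|^2 .
  \]
  The Cauchy--Schwarz inequality yields $|N(S)|\geq k^2/(3\mu)$. On the
  other hand, Theorem~\ref{th:crit} and
  Proposition~\ref{pr:spec}~(iii) give
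  $|N(S)|\leq98\Lambda k/\mu+3k$. Comparing the two bounds and using
  $\mu<m\leq\Lambda$, we obtain
  \[
    k\leq294\Lambda+9\mu<303\Lambda ,
  \]
  which contradicts~\eqref{eq:gap}.
\end{proof}

We have not tried to optimise the constants. The proof shows that a
counterexample of any order to the conjecture of Brouwer and Haemers
must have $\mu<m$ and $\min\{r,m\}\leq303$. It does not settle the
finitely many parameter sets which satisfy both conditions.

\end{document}
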